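\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\GH}{\Gamma\backslash\mathbb H}

\begin{document}

\title[Mean values in conjugacy classes]{A short proof of the mean value theorem for the hyperbolic lattice point problem in conjugacy classes, with $\Omega$-results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be a hyperbolic conjugacy class of a cofinite Fuchsian group and let $e(\cH,X;z)$ be the error term of the associated lattice point problem. Chatzakos determined the mean value of $X^{-1/2}e(\cH,X;z)$ in the radial parameter. We derive his theorem, for all cofinite groups at once, from variation of constants and Fej\'er's kernel. The same computation gives his $\Omega(X^{1/2})$-results, on average over the closed geodesic and pointwise, the latter in a stronger form. For his bound $\Omega_+(X^{1/2}\log\log\log X)$ on the geodesic we have no unconditional proof. We show that the original argument for this bound has a gap, and we prove the bound under a Diophantine hypothesis on the spectrum.
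\end{abstract}
\maketitle

\section{Introduction}

\subsection{The classical problem}
Let $\Gamma\subset\mathrm{PSL}_2(\R)$ be a cofinite Fuchsian group, acting on the hyperbolic plane $\HH$ with distance $\rho$. Let $\{u_j\}$ be an orthonormal basis for the discrete spectrum of $-\Delta$ on $\GH$. We write the eigenvalues as $\lambda_j=s_j(1-s_j)=1/4+t_j^2$, with $t_j\ge0$ when $\lambda_j\ge1/4$. The Eisenstein series of a cusp $\fa$ is $E_\fa(z,s)$. Sums over cusps are empty if $\Gamma$ is cocompact.

The number of $\gamma\in\Gamma$ with $2\cosh\rho(z,\gamma z)\le X$ has a main term coming from the eigenvalues below $1/4$, and the error is expected to be $O(X^{1/2+\epsilon})$. Phillips and Rudnick \cite{PR} gave two kinds of evidence for this exponent. After the eigenvalue $1/4$ is removed, the error divided by $X^{1/2}$ has a mean value in the radius, determined by the numbers $E_\fa(z,1/2)$. Moreover, for cocompact groups the error is $\Omega(X^{1/2}(\log\log X)^{1/4-\delta})$. Chatzakos \cite{Ch} studied both questions when $\gamma$ is confined to one conjugacy class.

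\subsection{The conjugacy class problem}
Let $\cH$ be the class of $g^\nu$, with $g$ primitive hyperbolic, and let $\mu$ be the translation length of $g^\nu$. Let $\tilde\ell$ be the axis of $g$, let $\ell$ be its image in $\GH$, and let $\sigma\subset\tilde\ell$ be a segment of length $L=\mu/\nu$. The counting function, which goes back to Huber (see \cite{Hu}), is
\[
N(\cH,X;z)=\#\Big\{\gamma\in\cH:\frac{\sinh(\rho(z,\gamma z)/2)}{\sinh(\mu/2)}\le X\Big\}.
\]
Put
\[
\hat u_j=\int_\sigma\overline{u_j}\,ds,\qquad
\hat E_\fa(1/2+it)=\int_\sigma E_\fa(z,1/2-it)\,ds(z),
\]
and $A(s)=2\sqrt\pi\,\Gamma(s-1/2)/(s\,\Gamma(s/2)^2)$. For $X=\cosh r$ the error term $e(\cH,X;z)$ is defined by
\begin{equation}\label{error}
N(\cH,X;z)=\sum_{1/2<s_j\le1}A(s_j)\hat u_ju_j(z)X^{s_j}
+X^{1/2}h(r,0)\sum_{t_j=0}\hat u_ju_j(z)+e(\cH,X;z).
\end{equation}
The middle term, with $h$ as in \eqref{ode} below, is the exact contribution of the eigenvalue $1/4$.\footnote{We refer throughout to the arXiv version of \cite{Ch}. Its $A(s)$ equals ours by the reflection and duplication formulas, and its $2d(f_X,t)$ is our $X^{1/2}h(r,t)$. The factor $2$ occurs in the spectral expansion there, but is dropped by a misprint in the displayed definition of $e$.} Good \cite{Go} and Chatzakos--Petridis \cite{CP} proved $e(\cH,X;z)=O(X^{2/3})$, and Voskou \cite{V2} recently obtained $O(X^{1/2+\epsilon})$ for almost all $z$.

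Our main purpose is a short proof of the mean value theorem \cite[Theorem 1.5]{Ch}.

\begin{theorem}[Chatzakos]\label{mean}
For every cofinite $\Gamma$, every hyperbolic class $\cH$ and every $z\in\HH$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\frac{e(\cH,e^r;z)}{e^{r/2}}\,dr
=M(z):=\frac{\Gamma(3/4)^2}{\pi^{3/2}}\sum_\fa\hat E_\fa(1/2)E_\fa(z,1/2).
\]
In particular the limit is $0$ for cocompact $\Gamma$.
\end{theorem}

For the $\Omega$-results, consider the conditions
\begin{itemize}
\item[(i)] $\hat u_j\ne0$ for some $\lambda_j>1/4$;
\item[(ii)] $\hat E_\fa(1/2)\ne0$ for some cusp $\fa$.
\end{itemize}
Following \cite{Ch}, we say that $\Gamma$ has \emph{small Eisenstein periods} if there is $\delta>0$ such that $\int_{-T}^T|\hat E_\fa(1/2+it)|^2dt\ll T(\log T)^{-1-\delta}$ for all $\fa$. This includes all cocompact groups. The next theorem contains \cite[Theorem 1.9(b)]{Ch}.

\begin{theorem}\label{average}
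If {\rm(i)} or {\rm(ii)} holds, then
\[
\int_\sigma e(\cH,X;z)\,ds(z)=\Omega_+(X^{1/2}).
\]
If {\rm(i)} holds and {\rm(ii)} fails, the integral is also $\Omega_-(X^{1/2})$. Condition {\rm(i)} holds whenever $\Gamma$ has small Eisenstein periods.
\end{theorem}

For groups with small Eisenstein periods, \cite[Theorem 1.9(a)]{Ch} asserts an additional factor $\log\log\log X$. \emph{We do not prove that assertion unconditionally.} The argument in \cite{Ch} needs a certain real part to be $\gg t^{-1}$, whereas it is $O(t^{-2})$; see subsection \ref{gap}. We recover the factor, with both signs, under an extra hypothesis. For $\tau>0$ put
\[
P_\tau(z)=\sum_{t_j=\tau}\hat u_ju_j(z),\qquad
a_\tau=\int_\sigma P_\tau\,ds=\sum_{t_j=\tau}|\hat u_j|^2 .
\]

\begin{theorem}\label{triple}
Let $\Gamma$ have small Eisenstein periods. Assume that there are $B\ge1$ and a set $\cT$ of distinct positive $t_j$ such that $\sum_{\tau\notin\cT}a_\tau/\tau<\infty$ and, for all large $V$,
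\begin{equation}\label{dioph}
\Big|\sum_{\tau\in\cT,\ \tau\le V}n_\tau\tau\Big|\ge\exp(-V^B)
\end{equation}
whenever the $n_\tau\in\{0,\pm1,\pm2\}$ are not all zero. Then
\[
\int_\sigma e(\cH,X;z)\,ds(z)=\Omega_\pm(X^{1/2}\log\log\log X).
\]
\end{theorem}

Hypothesis \eqref{dioph} is modelled on the effective linear independence conjectures of Lamzouri \cite{La} and Ng \cite{Ng}, who use them for the same purpose in prime number theory. We cannot verify it for any group.

Our last theorem is unconditional. It contains \cite[Theorem 1.13]{Ch}, and it identifies points at which the error oscillates.

\begin{theorem}\label{pointwise}
For every $z\in\HH$, every $\tau>0$ and either sign,
\begin{equation}\label{pt}
\limsup_{X\to\infty}\ \pm\Big(\frac{e(\cH,X;z)}{X^{1/2}}-M(z)\Big)\ge\frac{|P_\tau(z)|}{\sqrt{\tau^2+3/4}}.
\end{equation}
In particular:
\begin{itemize}
\item[(a)] If {\rm(i)} or {\rm(ii)} holds, then $e(\cH,X;z)=\Omega_+(X^{1/2})$ for all $z$ in an arc of $\ell$.
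\item[(b)] If {\rm(i)} holds and {\rm(ii)} fails, for instance if $\Gamma$ is cocompact, then $e(\cH,X;z)=\Omega_\pm(X^{1/2})$ for all but finitely many $z\in\ell$.
\item[(c)] If $M(z)\neq0$, then $e(\cH,X;z)=\Omega(X^{1/2})$.
\end{itemize}
\end{theorem}

\begin{remark}
The only earlier proof of Theorem \ref{mean} known to us is that of \cite{Ch}. It expands the Huber transform in hypergeometric functions uniformly along the critical line, applies Stirling's formula and the period asymptotics of Good \cite{Go} and Tsuzuki \cite{Ts}, and treats the continuous spectrum by a contour integral. The $\Omega$-results there also need sign properties of gamma quotients, mollifiers, Dirichlet's box principle and Riemann sums on $\ell$. All these steps are avoided here. The normalized Huber transform is a superposition of the functions $t^{-1}\sin t(r-u)$, so its mean is a superposition of Fej\'er kernels. Special functions serve only to evaluate the constants in \eqref{error} and in $M(z)$.
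\end{remark}

\begin{remark}
As in \cite{PR,Ch}, we integrate in the radius before expanding spectrally. The unfolding in Lemma \ref{unfold} and the bound of Lemma \ref{periods} are due to Huber \cite{Hu}, and to \cite{CP} in the presence of cusps; we include the proofs. Equation \eqref{odeU} is used in \cite{V2} to bound derivatives. Our treatment of \eqref{ode} follows the classical methods of Liouville--Steklov and Sonine (see \cite{Sz}). Testing against nonnegative trigonometric polynomials is a device of Bohr and Jessen \cite{BJ}, and the link between linear independence and unbounded oscillation is due to Ingham \cite{In}.
\end{remark}

\section{Spectral theory and counting}

We use two standard results. The first is the spectral theorem for $L^2(\GH)$ \cite[Theorems 4.7 and 7.3]{Iw}. The second is the bound \cite[Proposition 7.2]{Iw}
\begin{equation}\label{local}
\sum_{|t_j|\le T}|u_j(z)|^2+\sum_\fa\int_{-T}^T|E_\fa(z,1/2+it)|^2dt\ll T^2\qquad(T\ge1),
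\end{equation}
which is uniform for $z$ in compact sets.

\subsection{The Huber transform}
Write $N_r(z)=N(\cH,\cosh r;z)$. The centralizer of $g^\nu$ is $\langle g\rangle$, and $\sinh(\rho(z,g^\nu z)/2)=\sinh(\mu/2)\cosh\rho(z,\tilde\ell)$ by \cite[Theorem 7.35.1]{Be}. Hence
\begin{equation}\label{tube}
N_r(z)=\#\{\gamma\in\langle g\rangle\backslash\Gamma:\rho(\gamma z,\tilde\ell)\le r\}.
\end{equation}
This function is locally bounded and has compact support in $\GH$, so it is bounded.

Let $h(r,t)$, $r\ge0$, be the solution of
\begin{equation}\label{ode}
h''+(t^2+q)h=0,\qquad h(0,t)=0,\quad h'(0,t)=2,\qquad q(r)=\frac3{4\cosh^2r},
\end{equation}
where primes are derivatives in $r$.

\begin{lemma}\label{unfold}
If $\psi$ is $\Gamma$-invariant and $-\Delta\psi=\lambda\psi$ with $\lambda=1/4+t^2$, then
\[
\int_{\GH}N_r\,\psi\,d\mathrm{vol}=\sqrt{\cosh r}\;h(r,t)\int_\sigma\psi\,ds.
\]
\end{lemma}

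\begin{proof}
Let $v$ be the signed distance from $\tilde\ell$ and $x$ the arc length along it. The metric is $dv^2+\cosh^2v\,dx^2$, so $p(v)=\int_0^L\psi(x,v)\,dx$ satisfies $(p'\cosh v)'=-\lambda p\cosh v$. By \eqref{tube}, the left side of the lemma unfolds to $D(r)=\int_{-r}^rp(v)\cosh v\,dv$. Thus $D(0)=0$, $D'(0)=2p(0)$ and
\begin{equation}\label{odeD}
\Big(\frac{D'}{\cosh r}\Big)'=p'(r)-p'(-r)=-\frac{\lambda D}{\cosh r}.
\end{equation}
This is the differential equation in \eqref{ode} for $D/\sqrt{\cosh r}$.
\end{proof}

For real $t$, the energy $h'^2+(t^2+q)h^2$ starts at $4$ and has derivative $q'h^2\le0$. Therefore
\begin{equation}\label{energy}
|h(r,t)|\le2\min(r,|t|^{-1}).
\end{equation}
Variation of constants gives the identity on which the paper rests:
\begin{equation}\label{volterra}
h(r,t)=\frac{2\sin tr}t-\int_0^r\frac{\sin t(r-u)}t\,q(u)h(u,t)\,du.
\end{equation}
Inserting \eqref{energy}, we get, uniformly in $r\ge0$,
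\begin{equation}\label{sine}
h(r,t)=\frac{2\sin tr}t+O(t^{-2}).
\end{equation}

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{constants}
For fixed $s=1/2+it\in(1/2,1]$ and $X=\cosh r$ we have $X^{1/2}h(r,t)=A(s)X^s+O(X^{1-s})$. Also
\begin{equation}\label{alpha}
\alpha:=2-\int_0^\infty q(u)h(u,0)\,du=\frac{4\,\Gamma(3/4)^2}{\pi^{3/2}}.
\end{equation}
\end{lemma}

\begin{proof}
In the variable $U=\sinh r$, equation \eqref{odeD} reads
\begin{equation}\label{odeU}
(1+U^2)D_{UU}+s(1-s)D=0.
\end{equation}
Solving by power series, $X^{1/2}h=2U\,F(a,b;3/2;-U^2)$ with $a=(1-s)/2$ and $b=s/2$. For these fixed parameters, $c=3/2$ and $x\to\infty$, Gauss's function satisfies \cite[15.8.2, 15.8.8]{DLMF}
\begin{align*}
F(a,b;c;-x)&=\frac{\Gamma(c)\Gamma(b-a)}{\Gamma(b)\Gamma(c-a)}x^{-a}+O(x^{-b})\qquad(a<b),\\
F(a,a;c;-x)&\sim\frac{\Gamma(c)}{\Gamma(a)\Gamma(c-a)}x^{-a}\log x.
\end{align*}
Since $U=X+O(X^{-1})$, the first formula gives the first claim. The second, with $s=1/2$, gives $h(r,0)\sim8\sqrt\pi\,\Gamma(1/4)^{-2}r$. By \eqref{ode}, $h'(r,0)\to\alpha$. So $\alpha=8\sqrt\pi\,\Gamma(1/4)^{-2}$, which is \eqref{alpha} because $\Gamma(1/4)\Gamma(3/4)=\pi\sqrt2$.
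\end{proof}

\begin{lemma}\label{periods}
For $T\ge1$,
\[
\Pi(T):=\sum_{0<t_j\le T}|\hat u_j|^2+\frac1{4\pi}\sum_\fa\int_{-T}^T|\hat E_\fa(1/2+it)|^2dt\ll T.
\]
\end{lemma}

\begin{proof}
By \eqref{ode} and \eqref{energy}, $|h(r,t)-2r|\le(t^2+1)r^3/3$. Take $r=1/T$, so that $h(r,t)\ge r$ for $|t|\le T$. Lemma \ref{unfold} and Bessel's inequality give
\[
r^2\Pi(T)\le\|N_r\|_2^2\le\|N_1\|_\infty\|N_r\|_1=2L\|N_1\|_\infty\sinh r\ll r.\qedhere
\]
\end{proof}

\subsection{The expansion of the error term}
Let $m$ be either the unit mass at a point $z$ or the measure $ds$ on $\sigma$. The normalized error
\[
f(r)=\frac1{\sqrt{\cosh r}}\int e(\cH,\cosh r;z)\,dm(z)
\]
is real and bounded on bounded intervals. We collect the spectral data in a single measure on $\R$:
\begin{gather*}
\kappa=\sum_{\tau>0}\Big(\int P_\tau\,dm\Big)\delta_\tau+k(t)\,dt,\\
k(t)=\frac1{4\pi}\sum_\fa\hat E_\fa(1/2+it)\int E_\fa(z,1/2+it)\,dm(z).
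\end{gather*}
The function $k$ is smooth, and $\kappa$ has no atoms in some interval $[-t_*,t_*]$ with $t_*>0$. By Cauchy--Schwarz, \eqref{local} and Lemma \ref{periods}, $|\kappa|([-T,T])\ll T^{3/2}$ for $T\geq1$. Hence
\begin{equation}\label{tail}
\int_{|t|>T}t^{-2}\,d|\kappa|(t)\ll T^{-1/2}\qquad(T\ge t_*),
\end{equation}
locally uniformly in $z$ when $m$ is a point mass.

\begin{proposition}\label{expansion}
For $T>0$ and $w\in C^1[0,T]$,
\[
\int_0^Tf(r)w(r)\,dr=\int_\R\Big(\int_0^Th(r,t)w(r)\,dr\Big)d\kappa(t)+O(\max|w|),
\]
with an implied constant independent of $T$ and $w$.
\end{proposition}

\begin{proof}
By \eqref{tube}, $\Phi(z)=\int_0^TN_r(z)w(r)(\cosh r)^{-1/2}dr$ is a locally finite sum of continuous functions, and it has compact support in $\GH$. By Lemma \ref{unfold} its spectral coefficients are $H(t_j)\hat u_j$ and $H(t)\hat E_\fa(1/2+it)$, where $H(t)=\int_0^Th(r,t)w(r)\,dr$. For real $t$, \eqref{sine} and one integration by parts give $H(t)\ll_{T,w}t^{-2}$. By \eqref{tail}, the $L^2$-expansion of $\Phi$ converges locally uniformly, so it represents $\Phi$ at every point.

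Now subtract the integrals of the first two terms on the right of \eqref{error}. The eigenvalue $1/4$ cancels. By Lemma \ref{constants}, each of the finitely many $s_j>1/2$ leaves $O\big(\int_0^T|w(r)|(\cosh r)^{1/2-s_j}dr\big)=O(\max|w|)$. Integration against $m$ completes the proof.
\end{proof}

\section{The mean value result}\label{secmean}

\begin{proof}[Proof of Theorem \ref{mean}]
For $S\ge0$ put
\[
K_S(t)=\int_0^S\frac{\sin tv}t\,dv=\frac{1-\cos St}{t^2}.
\]
Integrating \eqref{volterra} gives
\begin{equation}\label{mixture}
\int_0^Th(r,t)\,dr=2K_T(t)-\int_0^Tq(u)h(u,t)K_{T-u}(t)\,du.
\end{equation}
The function $K_S/(\pi S)$ is Fej\'er's kernel, a nonnegative approximate identity as $S\to\infty$. On $[-t_*,t_*]$ the measure $\kappa$ has the continuous density $k$. Outside this interval we use $K_S\le2t^{-2}$ and \eqref{tail}. Thus, for every bounded continuous $\phi$,
\begin{equation}\label{fejer}
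\int K_S\,d|\kappa|\ll1+S,\qquad
\lim_{S\to\infty}\frac1S\int K_S\,\phi\,d\kappa=\pi k(0)\phi(0).
\end{equation}
Integrate \eqref{mixture} against $\kappa$, divide by $T$, and apply \eqref{fejer} with $\phi=1$ and with $\phi=h(u,\cdot)$. Since $|h(u,t)|\le2u$, the integrand in $u$ is $O(uq(u))$ uniformly for $T\ge1$, and dominated convergence applies. By Proposition \ref{expansion} with $w=1$, and by \eqref{alpha},
\begin{equation}\label{meanf}
\lim_{T\to\infty}\frac1T\int_0^Tf(r)\,dr
=\pi k(0)\Big(2-\int_0^\infty q(u)h(u,0)\,du\Big)=\int M\,dm.
\end{equation}

It remains to change the variable. Take $m=\delta_z$, so that $I(r):=\int_0^rf=M(z)r+o(r)$. Define $R=T+O(1)$ by $\cosh R=e^T$. The substitution $e^u=\cosh r$ gives
\begin{align*}
\int_0^T\frac{e(\cH,e^u;z)}{e^{u/2}}\,du&=\int_0^Rf(r)\tanh r\,dr\\
&=I(R)\tanh R-\int_0^R\frac{I(r)}{\cosh^2r}\,dr=M(z)T+o(T).\qedhere
\end{align*}
\end{proof}

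\section{$\Omega$-results for the average on the geodesic}

\subsection{The contribution of one eigenvalue}
We repeat the last computation with an oscillating weight.

\begin{proposition}\label{osc}
For both choices of $m$, every $\tau>0$ and either sign,
\[
\limsup_{r\to\infty}\ \pm\Big(f(r)-\int M\,dm\Big)\ge\frac{|\kappa(\{\tau\})|}{\sqrt{\tau^2+3/4}}.
\]
\end{proposition}

\begin{proof}
Put $K_S^\tau(t)=\int_0^St^{-1}\sin(tv)\,e^{-i\tau v}dv$. By \eqref{volterra},
\[
\int_0^Th(r,t)e^{-i\tau r}dr=2K_T^\tau(t)-\int_0^Tq(u)h(u,t)e^{-i\tau u}K^\tau_{T-u}(t)\,du.
\]
Integrating by parts in the two possible ways gives
\[
|K_S^\tau(t)|\le\min\Big(\frac{2S}\tau,\frac{2+\tau S}{t^2}\Big)\ll_\tau\frac{1+S}{1+t^2}.
\]
As $S\to\infty$, the quotient $K_S^\tau(t)/S$ tends to $1/(2i\tau)$ at $t=\tau$ and to $0$ for $t\ne0,\pm\tau$. Since $\kappa$ has no atom at $0$ or $-\tau$, it follows that
\[
\frac1S\int K^\tau_S\,\phi\,d\kappa\to\frac{\kappa(\{\tau\})\phi(\tau)}{2i\tau}
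\]
for bounded continuous $\phi$. Proposition \ref{expansion} and dominated convergence in $u$ now give
\[
C:=\lim_{T\to\infty}\frac1T\int_0^Tf(r)e^{-i\tau r}dr=\frac{\kappa(\{\tau\})}{2i\tau}\,\beta,\qquad
\beta=2-\int_0^\infty q(u)h(u,\tau)e^{-i\tau u}du.
\]
With $h=h(\cdot,\tau)$, the function $(h'+i\tau h)e^{-i\tau r}$ has derivative $-qhe^{-i\tau r}$, so it tends to $\beta$. Hence $h^2+h'^2/(\tau^2+q)$ tends to $|\beta|^2/\tau^2$. This expression starts at $4/(\tau^2+3/4)$ and has derivative $-q'h'^2/(\tau^2+q)^2\ge0$. Therefore $|C|\ge|\kappa(\{\tau\})|/\sqrt{\tau^2+3/4}$.

Finally, the weight $1+\cos(\tau r+\theta)$ is nonnegative and has mean $1$. By \eqref{meanf}, the mean of $f$ against it is $\int M\,dm+\Re(e^{-i\theta}C)$. This number lies between $\liminf f$ and $\limsup f$ for every real $\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{average}}
For the rest of this section $m$ is $ds$ on $\sigma$. Then $\kappa\ge0$, $\kappa(\{\tau\})=a_\tau$, $\kappa([-T,T])=\Pi(T)$ and
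\[
\int M\,dm=\frac{\Gamma(3/4)^2}{\pi^{3/2}}\sum_\fa|\hat E_\fa(1/2)|^2.
\]
The two $\Omega$-statements follow at once from Proposition \ref{osc}.

For the last statement let $0<r\le1\le T$. As $N_r$ is integer-valued, $\|N_r\|_2^2\ge\|N_r\|_1\ge2Lr$. In Parseval's identity the eigenvalues $\lambda_j\le1/4$ contribute $O(r^2)$, and we bound the rest by \eqref{energy} and Lemma \ref{periods}. This gives
\[
r\ll r^2+r^2\Pi(T)+T^{-1}.
\]
Taking $r=c/T$ with a large constant $c$, we get $\Pi(T)\gg T$ for large $T$. If the Eisenstein periods are small, they contribute $o(T)$ to $\Pi(T)$. Hence, for large $T$,
\begin{equation}\label{lower}
\sum_{\tau\le T}a_\tau\gg T,\qquad\sum_{\tau\le T}\frac{a_\tau}\tau\gg\log T,
\end{equation}
the second bound by partial summation. In particular (i) holds.\qed

\subsection{The triple logarithm}\label{gap}
In \cite{Ch} the transform is written as $h(r,t)=\Re\big(G(t)\Gamma(it)e^{itr}\big)+o(1)$ as $r\to\infty$, where
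\[
G(t)=\frac{2\sqrt2}\pi\,\frac{|\Gamma(3/4+it/2)|^2}{\Gamma(3/2+it)}\cos\Big(\frac{i\pi t}2-\frac\pi4\Big).
\]
In \cite[subsection 4.1]{Ch} the box principle brings the numbers $e^{it_jr}$ close to $1$. The triple logarithm is then deduced from the estimate
\begin{equation}\label{false}
\sum_{0<t_j<V}\Re\big(G(t_j)\Gamma(it_j)\big)|\hat u_j|^2\gg\sum_{0<t_j<V}t_j^{-1}|\hat u_j|^2.
\end{equation}
However, \eqref{sine} shows that
\[
G(t)\Gamma(it)=\frac2{it}+O(t^{-2})\qquad(t\to+\infty).
\]
Stirling's formula confirms this: the argument of $\Gamma(it)/\Gamma(3/2+it)$ is $-3\pi/4+O(1/t)$, and that of the cosine is $\pi/4+O(1/t)$. So the modulus has order $t^{-1}$, but the real part is $O(t^{-2})$. The left side of \eqref{false} is therefore bounded, by Lemma \ref{periods}, while the right side is unbounded, by \eqref{lower}. Thus \eqref{false} fails.

A different choice of $r$ does not by itself repair the argument. Suppose that $\kappa$ consisted of equal masses at the positive integers. This is compatible with the Good--Tsuzuki law $\Pi(T)\sim cT$, yet
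\[
\sum_{n\ge1}h(r,n)=2\sum_{n\ge1}\frac{\sin nr}n+O(1)
\]
is bounded. So some further information on the spectrum is needed, and \eqref{dioph} supplies it. The difficulty does not arise in \cite{PR}, or in Voskou's count of geodesic segments \cite{V1}, where the leading coefficients have nonzero real part.

\subsection{Proof of Theorem \ref{triple}}
We first show that the continuous part $\int_\R h(r,t)k(t)\,dt$ is bounded in $r$. Since the Eisenstein periods are small, a dyadic decomposition gives $\int_{|t|>1}k(t)|t|^{-1}dt<\infty$. By \eqref{energy} this disposes of $|t|>1$.

For $|t|\le1$ let $v=h(\cdot,t)-h(\cdot,0)$. Then $v(0)=v'(0)=0$ and $|v''+qv|=t^2|h(\cdot,t)|\le2|t|$, so $(v'^2+qv^2)'\le4|t||v'|$. It follows that $\max_{[0,u]}|v'|\le4|t|u$ and $|v(u)|\le2|t|u^2$. Hence $h(u,t)k(t)=h(u,0)k(0)+O(|t|(1+u)^2)$. As $\int_{-1}^1t^{-1}\sin St\,dt$ is bounded, we obtain, uniformly in $S$,
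\[
\int_{-1}^1\frac{\sin St}t\,k(t)\,dt\ll1,\qquad
\int_{-1}^1\frac{\sin St}t\,h(u,t)k(t)\,dt\ll(1+u)^2.
\]
Now \eqref{volterra} shows that $\int_{-1}^1h(r,t)k(t)\,dt$ is bounded.

The atoms outside $\cT$ also contribute a bounded function, by \eqref{energy}. For those in $\cT$ we use \eqref{sine} and $\sum a_\tau\tau^{-2}<\infty$. For $w\ge0$, Proposition \ref{expansion} becomes
\begin{equation}\label{tested}
\int_0^Tfw\,dr=\sum_{\tau\in\cT}\frac{2a_\tau}\tau\int_0^Tw(r)\sin\tau r\,dr+O\Big(\max w+\int_0^Tw\,dr\Big).
\end{equation}

Fix $\varepsilon=\pm1$, let $V$ be large, and take the Riesz product
\[
w(r)=\prod_{\tau\in\cT,\ \tau\le V}(1+\varepsilon\sin\tau r)\ge0.
\]
It has $n\ge1$ factors by \eqref{lower}, and $n\ll V^2$ by Weyl's bound \cite[(7.11)]{Iw}. Put $W=2nV$ and $T=2^nW\exp(W^B)$. The function $w$ is a linear combination of exponentials $e^{i\omega r}$, where $\omega=\sum n_\tau\tau$ with $n_\tau\in\{0,\pm1\}$. We have $|\omega|\le W/2$, and the moduli of the coefficients add up to $2^n$.

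Let $\tau\in\cT$. If $\tau>W$, then $|\omega\pm\tau|\ge\tau/2$. If $\tau\le W$, then \eqref{dioph} gives $|\omega\pm\tau|\ge\exp(-W^B)$, unless $\tau\le V$ and the sum $\omega$ consists of the single term $\mp\tau$. Likewise $|\omega|\ge\exp(-W^B)$ unless all $n_\tau$ vanish. Integrating term by term,
\[
\frac1T\int_0^Tw\,dr=1+O(W^{-1}),\qquad
\frac1T\int_0^Tw(r)\sin\tau r\,dr=\frac\varepsilon2\,\mathbf 1_{\tau\le V}+O(\tau^{-1}).
\]
Since $\max w\le T$, \eqref{tested} and \eqref{lower} yield
\[
\frac\varepsilon T\int_0^Tfw\,dr=\sum_{\tau\in\cT,\ \tau\le V}\frac{a_\tau}\tau+O(1)\gg\log V.
\]
So $\varepsilon f(r_V)\gg\log V$ for some $r_V\le T$, and $r_V\to\infty$ because $f$ is locally bounded. Finally $\log T\ll V^{3B}$, so $X=\cosh r_V$ satisfies $\log\log\log X\le\log\log T\ll\log V$.\qed

\section{Pointwise $\Omega$-results}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Inequality \eqref{pt} is Proposition \ref{osc} with $m=\delta_z$, and it implies (c).

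For (a), the continuous function $M+|P_\tau|/\sqrt{\tau^2+3/4}$ has integral over $\sigma$ at least
\[
\frac{\Gamma(3/4)^2}{\pi^{3/2}}\sum_\fa|\hat E_\fa(1/2)|^2+\frac{a_\tau}{\sqrt{\tau^2+3/4}}.
\]
Under (i) or (ii) this is positive for some $\tau$. The function is then positive on an arc, where \eqref{pt} applies.

In case (b), $M$ vanishes identically and $a_\tau>0$ for some $\tau$. The eigenfunction $P_\tau$ is real-analytic along $\tilde\ell$ and has nonzero integral over $\sigma$. It therefore has only finitely many zeros on $\sigma$, and \eqref{pt} gives both signs at every other point.
\end{proof}

\end{document}
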